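\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\BCK}{\mathrm{BCK}}
\newcommand{\NRD}{\mathrm{NRD}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ins}{\mathrm{in}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}

\title{The Non-Redundancy of the BCK Predicate is Superlinear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
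\maketitle

\begin{abstract}
We show that the ternary predicate $\BCK=\{111,222,012,120,201\}$ does not have linear non-redundancy. The non-redundancy of a predicate is the largest number of constraints on $n$ variables of which none is implied by the others. It determines the size of CSP sparsifiers up to logarithmic factors. Whether it is linear for $\BCK$ has been open since the work of Bessiere, Carbonnel, and Katsirelos [AAAI 2020].

Our main result is an explicit non-redundant instance with $\Omega(n\log n/\log\log n)$ constraints. The construction uses a tensor lift resembling the one with which Khanna, Putterman, and Sudan built spectral CSP sparsifiers. The lift turns the condition that two vectors are both nonzero into the condition that one linear image is nonzero, and we build it into the names of the variables.

We then use a lift in the opposite direction, to prove that every non-redundant instance has at most $n\cdot\exp(O(\sqrt{\log n\log\log n}))$ constraints. The non-redundancy of $\BCK$ is therefore $n^{1+o(1)}$ but not $O(n)$, and the same holds for the size of its sparsifiers at any fixed accuracy. We do not determine the $n^{o(1)}$ factor.
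\end{abstract}

\tableofcontents
\pagebreak

\section{Introduction}

A system of linear equations in $n$ unknowns is equivalent to a subsystem of size $O(n)$. Several other families of constraints behave in the same way, and for these families one obtains small sparsifiers, small kernels, and efficient learning algorithms. It is not known which families these are. The known positive results come from generalizations of Gaussian elimination, and a basic question is whether anything else can give a linear bound. One five-tuple predicate has served as the test case for this question. In this paper we show that it has no linear bound, and that it misses one by only a factor of $n^{o(1)}$. We first review the setting.

\subsection{Background}

\subsubsection{Sparsification and Non-Redundancy}

Kogan and Krauthgamer \cite{KK15} asked which constraint satisfaction problems (CSPs) can be sparsified in the way that graph cuts can. Khanna, Putterman, and Sudan \cite{KPS24} obtained near-linear sparsifiers for constraints that are affine over a finite field, by sparsifying linear codes. They later extended this to spectral sparsifiers \cite{KPS25}, by lifting a code to the span of the products of its codewords.

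A constraint cannot be dropped if some assignment violates it and no other constraint. Brakensiek and Guruswami \cite{BG25} proved that, up to logarithmic factors, this is the only obstacle to sparsifying unweighted instances. (See \cite{LMW26} for sharper logarithmic factors.) The resulting parameter, \emph{non-redundancy}, was introduced by Bessiere, Carbonnel, and Katsirelos \cite{BCK20} in the study of learning. It also characterizes the streaming complexity of satisfiability \cite{SV26}.

\subsubsection{Linear Non-Redundancy and the BCK Predicate}

The most general known way to prove a linear bound is to embed the predicate in one that has a Mal'tsev polymorphism, such as a coset of a subgroup. A form of Gaussian elimination then applies \cite{BD06,LW20,CJP20,BCK20}. The small case left unresolved by \cite{BCK20} is
\[
\BCK=\{111,\ 222,\ 012,\ 120,\ 201\}\subseteq\{0,1,2\}^3 .
\]
No system of affine equations defines this predicate. However the symbols are mapped into an Abelian group, we have $012+120+201-111-222=000$, and $000$ is missing. Brakensiek, Guruswami, Jansen, Lagerkvist, and Wahlstr\"om \cite{BGJ25} showed more generally that it has no Mal'tsev embedding. On the other hand, no superlinear lower bound was known. So $\BCK$ was a natural candidate for a predicate that is linear for a new reason.

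Most recently, Brakensiek, Conlon, Guruswami, He, Nie, Sankar, and Yu \cite{BCG26} proved upper bounds on non-redundancy using locally decodable and locally correctable codes. They close by asking whether their main bound is tight, and they point to a linear bound for $\BCK$ as a possibility that would need a new method.

\subsection{Our Contributions}

We begin with the definitions.

\begin{definition}
Let $R\subseteq\Sigma^r$ be a predicate. An \emph{instance} consists of a set $V$ of variables and a set $E\subseteq V^r$ of constraints. An assignment $a:V\to\Sigma$ \emph{satisfies} $e\in E$ if $a(e)\in R$, and \emph{violates} $e$ otherwise.
\end{definition}

\begin{definition}
A \emph{witness} for a constraint $f\in E$ is an assignment that violates $f$ and satisfies all of $E\setminus\{f\}$. An instance is \emph{non-redundant} if each of its constraints has a witness. We write $\NRD(R,n)$ for the largest number of constraints in a non-redundant instance on $n$ variables.
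\end{definition}

Our main result answers the question of \cite{BCK20} and rules out the linear bound contemplated in \cite{BCG26}.

\begin{theorem}\label{thm:lower}
$\NRD(\BCK,n)=\Omega(n\log n/\log\log n)$.
\end{theorem}

The instances are explicit, and each witness is described by a table with six rows. Our second result shows that the exponent of $n$ cannot be raised.

\begin{theorem}\label{thm:upper}
$\NRD(\BCK,n)\le n\cdot\exp\big(O(\sqrt{\log n\log\log n})\big)$.
\end{theorem}

We prove Theorem~\ref{thm:upper} from scratch. Upper bounds are the subject of \cite{BCG26}, and we make no claim of priority over that work for this direction. We know of no earlier predicate whose non-redundancy was proved to be both $\omega(n)$ and $n^{1+o(1)}$.

For sparsification, call a weight vector $w\in\R_{\ge0}^E$ an \emph{$\eps$-sparsifier} if, under every assignment, the weight of the violated constraints is within a factor $1\pm\eps$ of their number. Its size is the size of its support. The theorem of \cite{BG25} states that, for a fixed predicate $R$, every instance on $n$ variables has an $\eps$-sparsifier of size $O(\NRD(R,n)\log^6 n/\eps^2)$. When $\eps<1$, a sparsifier of a non-redundant instance must keep every constraint. We therefore get the following.

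\begin{corollary}
Let $0<\eps<1$. Every $\BCK$ instance on $n$ variables has an $\eps$-sparsifier of size $\eps^{-2}n\cdot\exp(O(\sqrt{\log n\log\log n}))$. Some instances need size $\Omega(n\log n/\log\log n)$.
\end{corollary}

\subsection{Technical Overview}

\subsubsection{Lifting Products to Linear Forms}

One step of our upper bound uses the following idea from \cite{KPS25}. They need to count constraints on which two linear forms are both nonzero. This is not a linear condition, so they introduce a new variable for each product of two old variables. The conjunction then says that a single linear form in the new variables is nonzero. All such conjunctions live in one linear code, whose dimension controls the size of the sparsifier. We use this lift to bound instances, and a similar one appears in our construction.

\subsubsection{Isolating a Constraint with Two Sets}

A first attempt at a dense instance has a variable $x_{b,c}$ for each pair $b,c\in\F_q^D$. For each $j\in[D]$, a constraint joins $x_{b,c}$ to two other variables. The second variable forgets the coordinate $b_j$, and the third forgets $c_j$. When $D=q$, every variable lies in $q$ constraints.

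To violate only the $i$th constraint at the origin, we use two sets $U$ and $U'$ that meet only at the origin. In $U$ we may vary $b_i$ and all of $c$ except $c_i$. In $U'$ the roles of $b$ and $c$ are exchanged. Let $\cP$ be the set reached from $U\cup U'$ by changing $b$, and let $\cQ$ be the set reached by changing $c$. We show that a witness exists as soon as
\[
\cP\cap\cQ=U\cup U'.
\]
In the first attempt this equation fails. The intersection contains extra points, and at each of them $b$ and $c$ are both nonzero.

This is the kind of condition that the lift detects. We attach to every point two matrices $g$ and $h$ with $g-h=bc^T$. Changing $b$ preserves $g$, and changing $c$ preserves $h$. At an extra point, $bc^T$ would be a nonzero matrix lying in a subspace that cannot contain it. So the extra points disappear.

\subsubsection{Shrinking the Lift}

The full lift has $D^2$ coordinates, which would give only about $n\sqrt{\log n}$ constraints. As in \cite{KPS25}, we do not need to keep all of it. Our argument only tests matrices of rank at most three, and $3D$ linear measurements keep all of these nonzero. The instance then has $n=q^{O(q)}$ variables and $qn/3$ constraints.

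\subsubsection{Bounding the Dimension of the Lift}

For the upper bound, we encode a witness by cube roots of unity. Its real and imaginary parts lie in the space of functions that sum to zero on every constraint. The indicator of the violated constraint is a bilinear expression in these two parts, plus terms that depend on one variable each. Lifting the bilinear expression shows that the number of constraints is at most $n+k^2$. Here $k$ is the dimension of that space after some trivial solutions are removed.

This inequality holds for every sub-instance. We show that a sufficiently dense instance contains a dense sub-instance with at most $m$, and at least $m/2$, constraints in which $k\le m^{3/8}$. This is a contradiction. The sub-instance is chosen to have good expansion. By integrating over threshold sets, we show that none of its nontrivial solutions is concentrated on a few variables, and this bounds $k$.

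\subsubsection{Discussion}

\begin{enumerate}
\item The points of our instance form a Heisenberg group. The map that shrinks the lift is the parity-check map of a rank-metric code of Delsarte and Gabidulin \cite{Del78,Gab85}. Bounding the number of constraints by the dimension of a space of polynomials is also the method of \cite{JP19}.
\item In topological terms, $k$ is the first Betti number of a two-dimensional complex, and our bilinear expression is a cup product. Our bound on $k$ is modeled on Garland's method \cite{Gar73}, and on the link between small-set expansion and the dimension of eigenspaces \cite{ABS15}. Choosing a subgraph by a density potential goes back at least to \cite{KS96}, and the removal of sparse cuts is as in \cite{KVV04}. No topology is needed to read the proofs.
\item A gap remains between our two bounds. In particular, we do not know whether $\NRD(\BCK,n)$ is at most $n\cdot(\log n)^{O(1)}$.
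\end{enumerate}

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states two standard lemmas. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}. These two sections are independent of each other.

\section{Preliminaries}\label{sec:prelim}

\subsection{Instances and Their Shadows}

All instances from now on use the predicate $\BCK$. An instance is \emph{tripartite} if its variables are split into parts $X,Y,Z$ and every constraint has the form $e=(x_e,y_e,z_e)\in X\times Y\times Z$.

For a nonempty set $F$ of constraints, let $V(F)$ be the set of variables that occur in $F$, and let $d(F)=|F|/|V(F)|$. The degree $\deg(v)$ of a variable is the number of constraints of $F$ that contain it.

\begin{definition}
Let $F$ be tripartite. The \emph{$XY$-shadow} of $F$ is the bipartite multigraph with one edge $x_ey_e$ for each $e\in F$, and with no isolated vertices. The $YZ$-shadow and the $ZX$-shadow are defined in the same way. We identify a connected component $P$ of a shadow with its set of constraints, so $|P|$ is its number of edges.
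\end{definition}

For a set $S$ of vertices of a multigraph, let $\vol(S)$ be the sum of their degrees. Let $\ins(S)$ be the number of edges with both ends in $S$, and let $\partial S$ be the set of edges with exactly one end in $S$. A connected multigraph has \emph{conductance at least $\phi$} if $|\partial S|\ge\phi\,\vol(S)$ whenever $S$ has at most half of the total volume. We write $t_+=\max(t,0)$.

The next inequality is of the type proved by Matou\v{s}ek \cite{Mat97}. Appendix~\ref{app:poincare} contains a proof.

\begin{lemma}\label{lem:poincare}
Consider a connected multigraph of conductance at least $\phi$. Let $u$ be a real function on its vertices, with degree-weighted mean $\bar u$. Then
\[
\sum_v\deg(v)\,|u(v)-\bar u|^8\le(16/\phi)^8\sum_{\text{edges }vv'}|u(v)-u(v')|^8 .
\]
\end{lemma}

\subsection{Compressing the Lift}

\begin{lemma}[\cite{Del78,Gab85}]\label{lem:rank}
For every prime power $q$ and every $D\ge1$, there is a linear map $\lambda:\F_q^{D\times D}\to\F_q^{3D}$ whose kernel contains no nonzero matrix of rank at most $3$.
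\end{lemma}

\begin{proof}
Identify $\F_q^D$ with the field $\F_{q^D}$. The map $(b,c)\mapsto(bc,\,bc^q,\,bc^{q^2})$ is $\F_q$-bilinear. So there is a linear map $\lambda$ that takes this value on each matrix $bc^T$.

A matrix $M$ of rank $\rho\in\{1,2,3\}$ can be written as $\sum_{s=1}^{\rho}b_sc_s^T$, with the $b_s$ nonzero and the $c_s$ linearly independent. If $\lambda(M)=0$, then $\sum_sb_sc_s^{q^h}=0$ for $0\le h<\rho$. Hence the $\rho\times\rho$ matrix $(c_s^{q^h})$ is singular. A dependency among its rows gives a nonzero polynomial $\sum_{h<\rho}t_hT^{q^h}$ that vanishes on the $\F_q$-span of the $c_s$. This polynomial has degree at most $q^{\rho-1}$ and at least $q^\rho$ roots, which is impossible.
\end{proof}

\section{Constructing Non-Redundant Instances}\label{sec:lower}

In this section we prove the following statement, and then deduce Theorem~\ref{thm:lower} from it.

\begin{theorem}\label{thm:construction}
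For every prime power $q$ and every $D\ge1$, there is a non-redundant instance with $(1+2D/q)\,q^{5D}$ variables and $Dq^{5D}$ constraints.
\end{theorem}

\subsection{The Lifted Instance}

Let $\lambda$ be the map of Lemma~\ref{lem:rank}. For $b\in\F_q^D$, let $b_{-j}$ denote $b$ with its $j$th coordinate erased.

\begin{definition}
The set of \emph{points} is
\[
\Omega=\big\{(b,c,g,h)\in\F_q^D\times\F_q^D\times\F_q^{3D}\times\F_q^{3D}:\ g-h=\lambda(bc^T)\big\}.
\]
For every point $\omega=(b,c,g,h)$ and every $j\in[D]$, the instance has the constraint
\[
e_{\omega,j}=\big(x_\omega,\ \ y_{(j,\,b_{-j},\,c,\,g)},\ \ z_{(j,\,b,\,c_{-j},\,h)}\big).
\]
A \emph{$Y_j$-block} is a maximal set of points whose $j$th constraints share their second variable. A \emph{$Z_j$-block} is a maximal set of points whose $j$th constraints share their third variable.
\end{definition}

There are $q^{5D}$ points and $Dq^{5D}$ distinct constraints. The $y$-variables number $Dq^{5D-1}$, and so do the $z$-variables. These are the counts in Theorem~\ref{thm:construction}.

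By symmetry, it is enough to find witnesses at the origin $0\in\Omega$.

\begin{claim}\label{clm:symmetry}
For every $\omega_0\in\Omega$ and $i\in[D]$, some permutation of the variables preserves the set of constraints and takes $e_{0,i}$ to $e_{\omega_0,i}$.
\end{claim}

\begin{proof}
Write $\omega_0=(b_0,c_0,g_0,h_0)$, and consider the map
\[
(b,c,g,h)\mapsto\big(b+b_0,\ \ c+c_0,\ \ g+g_0+\lambda(b_0c^T),\ \ h+h_0-\lambda(bc_0^T)\big).
\]
For a point of $\Omega$, the difference of the last two entries of the image is $\lambda((b+b_0)(c+c_0)^T)$. So the map is a permutation of $\Omega$, and it takes $0$ to $\omega_0$. The new value of $(b_{-j},c,g)$ is a bijective function of the old one, and the same holds for $(b,c_{-j},h)$. Hence the map induces a permutation of the variables that takes each $e_{\omega,j}$ to the $j$th constraint of the image of $\omega$.
\end{proof}

\subsection{Separating Two Sets}

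Fix $i\in[D]$. Define the subspaces
\begin{align*}
L&=\{b\in\F_q^D:\ b_{-i}=0\}, & S&=\{\lambda(bc^T):\ b\in L,\ c\in L'\},\\
L'&=\{b\in\F_q^D:\ b_i=0\}, & S'&=\{\lambda(bc^T):\ b\in L',\ c\in L\}.
\end{align*}
The sets $S$ and $S'$ are subspaces because $L$ has dimension one. The next claim is the only place where the choice of $\lambda$ matters.

\begin{claim}\label{clm:lift}
Suppose that $b,c$ both lie in $L$ or both lie in $L'$. If $\lambda(bc^T)+s+s'=0$ for some $s\in S$ and $s'\in S'$, then $s=s'=0$, and $b=0$ or $c=0$. In particular, $S\cap S'=\{0\}$.
\end{claim}

\begin{proof}
Write $s=\lambda(M)$ and $s'=\lambda(M')$. Here $M$ is supported on row $i$, $M'$ is supported on column $i$, and both vanish at the entry $(i,i)$. The matrix $bc^T$ is supported either on that one entry, or outside both row $i$ and column $i$. So the three matrices have disjoint supports.

Their sum has rank at most $3$ and lies in the kernel of $\lambda$. It is therefore zero, and so each of the three matrices is zero. For the last statement, take $b=c=0$.
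\end{proof}

\begin{definition}
We use the following four subsets of $\Omega$:
\begin{align*}
U&=\{b\in L,\ c\in L',\ g\in S\}, & \cP&=\{(c,g)\in(L'\times S)\cup(L\times S')\},\\
U'&=\{b\in L',\ c\in L,\ g\in S'\}, & \cQ&=\{(b,h)\in(L\times S)\cup(L'\times S')\}.
\end{align*}
\end{definition}

If $b\in L$ and $c\in L'$, then $g-h\in S$. So we may replace $g$ by $h$ in the definition of $U$. The same is true for $U'$.

\begin{claim}\label{clm:blocks}
The following statements hold.
\begin{enumerate}
\item $U$ is a union of $Y_i$-blocks. For each $j\ne i$, it is also a union of $Z_j$-blocks.
\item $U'$ is a union of $Z_i$-blocks. For each $j\ne i$, it is also a union of $Y_j$-blocks.
\item For every $j$, the set $\cP$ is a union of $Y_j$-blocks, and $\cQ$ is a union of $Z_j$-blocks.
\end{enumerate}
\end{claim}

\begin{proof}
The data $(b_{-j},c,g)$ is constant on a $Y_j$-block, and $(b,c_{-j},h)$ is constant on a $Z_j$-block. Membership in $U$ is determined by $(b_{-i},c,g)$, and also by $(b,c_i,h)$. Membership in $U'$ is determined by $(b,c_{-i},h)$, and also by $(b_i,c,g)$. Finally, membership in $\cP$ is determined by $(c,g)$, and membership in $\cQ$ by $(b,h)$.
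\end{proof}

\begin{claim}\label{clm:intersect}
We have $U\cap U'=\{0\}$ and $\cP\cap\cQ=U\cup U'$.
\end{claim}

\begin{proof}
A point of $U\cap U'$ has $b=c=0$ and $g=h\in S\cap S'$. So it is the origin, which does lie in both sets. The inclusion $U\cup U'\subseteq\cP\cap\cQ$ is immediate from the definitions.

Now let $(b,c,g,h)\in\cP\cap\cQ$. There are four cases.
\begin{enumerate}
\item $(c,g)\in L'\times S$ and $(b,h)\in L\times S$. Then the point lies in $U$.
\item $(c,g)\in L\times S'$ and $(b,h)\in L'\times S'$. Then the point lies in $U'$.
\item $(c,g)\in L'\times S$ and $(b,h)\in L'\times S'$. Since $\lambda(bc^T)-g+h=0$, Claim~\ref{clm:lift} gives $g=h=0$, and $b=0$ or $c=0$. The point lies in $U$ if $b=0$, and in $U'$ if $c=0$.
\item $(c,g)\in L\times S'$ and $(b,h)\in L\times S$. Again Claim~\ref{clm:lift} gives $g=h=0$, and $b=0$ or $c=0$. The point lies in $U'$ if $b=0$, and in $U$ if $c=0$.\qedhere
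\end{enumerate}
\end{proof}

\subsection{Building the Witnesses}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
By Claim~\ref{clm:symmetry}, it suffices to give a witness for $e_{0,i}$. We assign the second and third variables of each constraint $e_{\omega,j}$ as follows.
\begin{itemize}
\item Let $j=i$. The second variable is $0$ if $\omega\in U$, is $2$ if $\omega\in\cP\setminus U$, and is $1$ otherwise. The third variable is $0$ if $\omega\in U'$, is $1$ if $\omega\in\cQ\setminus U'$, and is $2$ otherwise.
\item Let $j\ne i$. The second variable is $2$ if $\omega\in\cP\setminus U'$, and is $1$ otherwise. The third variable is $1$ if $\omega\in\cQ\setminus U$, and is $2$ otherwise.
\end{itemize}
By Claim~\ref{clm:blocks}, each rule is constant on the corresponding blocks. So every $y$-variable and every $z$-variable receives a single value.

By Claim~\ref{clm:intersect}, the six regions in the table below partition $\Omega$. We assign $x_\omega$ according to the second column. The last two columns then show the values taken by the constraints at $\omega$.
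\[
\begin{array}{l|c|c|c}
\text{region containing }\omega & x_\omega & e_{\omega,i} & e_{\omega,j}\ (j\ne i)\\ \hline
U\cap U'=\{0\} & 0 & 000 & 012\\
U\setminus U' & 2 & 201 & 222\\
U'\setminus U & 1 & 120 & 111\\
\cP\setminus\cQ & 2 & 222 & 222\\
\cQ\setminus\cP & 1 & 111 & 111\\
\Omega\setminus(\cP\cup\cQ) & 0 & 012 & 012
\end{array}
\]
The only triple outside $\BCK$ is $000$, and it occurs only at $e_{0,i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $D=q$ in Theorem~\ref{thm:construction}. The instance has $n_q=3q^{5q}$ variables and $qn_q/3$ constraints. Given a large $n$, let $q$ be the largest prime with $n_q\le n$. Then $q\le\ln n$, and Bertrand's postulate gives $n<3(2q)^{10q}$. Hence $q=\Omega(\log n/\log\log n)$.

Take $\lfloor n/n_q\rfloor$ disjoint copies of the instance. A witness in one copy extends to all the others by giving their variables the value $1$. So the union is non-redundant. It has at most $n$ variables and at least $qn/6$ constraints.
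\end{proof}

\section{Establishing the Upper Bound}\label{sec:upper}

Call an instance \emph{special} if it is tripartite and each constraint $f$ has a witness $a$ with $a(f)=000$. Every subset of the constraints of a special instance is again special. Most of this section is devoted to the following statement.

\begin{theorem}\label{thm:special}
There is an absolute constant $A$ such that every special instance $E$ with $M\ge16$ constraints satisfies $d(E)<\exp\big(4A\sqrt{\ln M\cdot\ln\ln M}\big)$.
\end{theorem}

\subsection{Reducing to a Dimension Bound}

Let $\zeta=\exp(2\pi\mathrm{i}/3)$. For an assignment $a$ to a tripartite instance, define
\[
\chi_a(x)=\zeta^{a(x)},\qquad\chi_a(y)=\zeta^{a(y)+1},\qquad\chi_a(z)=\zeta^{a(z)+2}
\]
on $X$, $Y$ and $Z$, respectively. Three cube roots of unity sum to zero exactly when they are distinct. Checking the six triples for which this happens gives
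\begin{equation}\label{eq:rainbow}
\chi_a(x_e)+\chi_a(y_e)+\chi_a(z_e)=0\iff a(e)\in\BCK\cup\{000\}.
\end{equation}
Moreover, the ratio $\chi_a(y_e)/\chi_a(x_e)$ equals $\zeta$ when $a(e)\in\{000,111,222\}$. It equals $\zeta^{-1}$ when $a(e)\in\{012,120,201\}$.

\begin{claim}\label{clm:special}
If there is a non-redundant instance with $n$ variables and $m$ constraints, then there is a special instance with at most $3n$ variables and between $m-3n$ and $m$ constraints.
\end{claim}

\begin{proof}
Make three copies of each variable, one for each position in a constraint. The new instance is tripartite, and it is non-redundant because witnesses can be copied. Fix a witness for each constraint.

Suppose that the witness $a$ for $f$ has $a(f)\ne000$. By \eqref{eq:rainbow}, the function $e\mapsto\chi_a(x_e)+\chi_a(y_e)+\chi_a(z_e)$ is nonzero at $f$ and nowhere else. Functions of the form $e\mapsto u(x_e)+u(y_e)+u(z_e)$ make up a complex vector space of dimension at most $3n$. So there are at most $3n$ such constraints $f$, and we delete them.
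\end{proof}

We now define the space that we will lift.

\begin{definition}
For a tripartite set $F$ of constraints, let
\[
W=\{\alpha\in\R^{V(F)}:\ \alpha(x_e)+\alpha(y_e)+\alpha(z_e)=0\text{ for all }e\in F\},
\]
with inner product $\langle\alpha,\beta\rangle=\sum_v\deg(v)\alpha(v)\beta(v)$. For a component $P$ of the $XY$-shadow, let $\kappa_P\in W$ be $1$ on the $X$-vertices of $P$, $-1$ on its $Y$-vertices, and $0$ elsewhere. Define $\kappa_P$ for the other two shadows by rotating $X,Y,Z$. Let $\cH(F)$ be the space of those $\alpha\in W$ that are orthogonal to every $\kappa_P$.
\end{definition}

\begin{claim}\label{clm:square}
If $F$ is special, then $|F|\le|V(F)|+(\dim\cH(F))^2$.
\end{claim}

\begin{proof}
Let $\cU\subseteq\R^F$ consist of the functions $e\mapsto u(x_e)+u(y_e)+u(z_e)$ with $u\in\R^{V(F)}$. This space contains the constants and has dimension at most $|V(F)|$. For $\alpha,\beta\in W$, define $\alpha\wedge\beta\in\R^F$ by
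\[
(\alpha\wedge\beta)(e)=\alpha(x_e)\beta(y_e)-\alpha(y_e)\beta(x_e).
\]
This expression is bilinear and antisymmetric. By the equations defining $W$, it does not change when $x_e,y_e,z_e$ are rotated.

For a component $P$ of the $XY$-shadow, we have $(\kappa_P\wedge\beta)(e)=\mathbf 1[e\in P]\cdot(\beta(x_e)+\beta(y_e))$. Whether $e\in P$ is determined by $x_e$, and also by $y_e$. So $\kappa_P\wedge\beta\in\cU$. By rotation, this holds for the components of all three shadows.

Let $a$ be a witness for $f$ with $a(f)=000$, and write $\chi_a=\alpha+\mathrm{i}\beta$ with $\alpha,\beta$ real. By \eqref{eq:rainbow}, both $\alpha$ and $\beta$ lie in $W$. The value $(\alpha\wedge\beta)(e)$ is the imaginary part of $\chi_a(y_e)/\chi_a(x_e)$. So it is $\sqrt3/2$ if the triple $a(e)$ is constant, and $-\sqrt3/2$ otherwise. Checking the six triples, we get
\[
3\cdot\mathbf 1[e=f]=\big(\text{number of zeros in }a(e)\big)-\frac12+\frac{(\alpha\wedge\beta)(e)}{\sqrt3}.
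\]
The first two terms on the right define functions in $\cU$. Replacing $\alpha$ and $\beta$ by their projections onto $\cH(F)$ changes the last term only by an element of $\cU$.

Thus the indicator of every $f\in F$ lies in the span of $\cU$ and the functions $\alpha_s\wedge\alpha_t$, where $\alpha_s,\alpha_t$ range over a basis of $\cH(F)$. These indicators span $\R^F$.
\end{proof}

\subsection{Passing to an Expanding Sub-Instance}

Fix a tripartite instance $E$ with $M\ge16$ constraints, and set
\[
\ell=\ln\ln M,\qquad\phi=\frac1{48\log_2(2M)},\qquad\Lambda=2^{28}(16/\phi)^8,\qquad\eta=\frac1{4\Lambda}.
\]
Note that $\ell\ge1$. There is an absolute constant $c_0\ge1$ with $\ln(96/\eta)\le c_0\ell$. We take $A=\sqrt{128c_0}$, and define $\psi(t)=\exp(A\sqrt{\ell\ln t})$ for $t\ge1$.

\begin{claim}\label{clm:expand}
Suppose that $d(E)\ge\psi(M)^4$. Then there are $F\subseteq E$, an integer $m\ge\exp(128)$, and numbers $K,K'\ge1/\eta$ with
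\[
m/2\le|F|\le m,\qquad|V(F)|\le m/8,\qquad12\Lambda KK'\le m^{1/8},
\]
such that the shadows of $F$ have the following properties.
\begin{enumerate}
\item[(E1)] Every component has conductance at least $\phi$.
\item[(E2)] If $S$ is a set of vertices of a component $P$ and $\vol(S)\le|P|/K$, then $\ins(S)\le\eta\,\vol(S)$.
\item[(E3)] Let $E_1$ and $E_2$ be unions of components of two different shadows, with $|E_1|\le m/K'$. Then $|E_1\cap E_2|\le\frac{\eta}{12K}(|E_1|+|E_2|)$.
\end{enumerate}
\end{claim}

\begin{proof}
For a nonempty $G\subseteq E$ and $\tau\in\{XY,YZ,ZX\}$, let $s_\tau(G)$ be the largest number of edges in a component of the $\tau$-shadow of $G$. Choose $F_0\subseteq E$ to maximize
\[
\Phi(G)=\frac{d(G)}{\psi(|G|)\prod_\tau\psi(s_\tau(G))}.
\]
Write $m=|F_0|$, $d=d(F_0)$ and $s_\tau=s_\tau(F_0)$. Since $\Phi(F_0)\ge\Phi(E)\ge1$, we have $m/3\ge d\ge\psi(m)\ge1$. It follows that $\ln m\ge A^2\ell\ge128$ and that $d\ge8$. In particular, $|V(F_0)|=m/d\le m/8$.

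\medskip\noindent\emph{Parameters.} Put
\[
\gamma=\frac{A\sqrt\ell}{2\sqrt{\ln m}}\le\frac12,\qquad K=(24/\eta)^{1/\gamma},\qquad K'=(96K/\eta)^{1/\gamma}.
\]
Both $\ln(12\Lambda)$ and $\ln K$ are at most $c_0\ell/\gamma^2$, and $\ln K'\le2c_0\ell/\gamma^2$. Therefore
\[
\ln(12\Lambda KK')\le\frac{4c_0\ell}{\gamma^2}=\frac{\ln m}8 .
\]
For $1\le t'\le t\le m$, we have $\sqrt{\ln t}-\sqrt{\ln t'}\ge\ln(t/t')/(2\sqrt{\ln m})$, and so $\psi(t')/\psi(t)\le(t'/t)^\gamma$. By the maximality of $F_0$, every nonempty $G\subseteq F_0$ satisfies
\begin{equation}\label{eq:max}
d(G)\le d\cdot\Big(\frac{|G|}m\Big)^{\gamma}\prod_\tau\Big(\frac{s_\tau(G)}{s_\tau}\Big)^{\gamma}.
\end{equation}
Each ratio on the right is at most $1$.

\medskip\noindent\emph{Cleaning.} Start with $F=F_0$, and apply the following steps for as long as any of them is possible. Degrees and shadows refer to the current $F$, while $d$ and $s_\tau$ stay fixed.
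\begin{enumerate}
\item[(a)] If a variable of $V(F)$ has degree less than $d/4$, delete its constraints.
\item[(b)] If the $\tau$-shadow has a vertex set $S$ with $\vol(S)\le s_\tau/K$ and $\ins(S)>\eta\,\vol(S)$, delete all edges that touch $S$.
\item[(c)] If a component of a shadow has a vertex set $S$ with at most half of its volume and with $|\partial S|<\phi\,\vol(S)$, delete $\partial S$.
\end{enumerate}
Each step deletes a constraint, so the process ends. The steps of type (a) delete at most $|V(F_0)|\cdot d/4=m/4$ constraints.

For the steps of type (b), fix $\tau$. The sets $S$ used for this $\tau$ are pairwise disjoint. Let $G_\tau$ consist of the edges that lie inside these sets at the time they are used. If $G_\tau$ is nonempty, then $s_\tau(G_\tau)\le s_\tau/K$, and \eqref{eq:max} gives
\[
|G_\tau|\le dK^{-\gamma}\,|V(F_0)|=\eta m/24 .
\]
A single step deletes at most $\vol(S)<\ins(S)/\eta$ constraints. Summing over the steps and the three shadows, at most $m/8$ constraints are deleted in this way.

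For a step of type (c), charge $\phi$ to each of the $\vol(S)$ incidences between an edge and a vertex of $S$. The component containing that vertex loses at least half of its volume. So an incidence is charged at most $\log_2(2m)$ times. The three shadows have $6m$ incidences, so these steps delete at most $6m\phi\log_2(2m)\le m/8$ constraints.

The final set $F$ therefore has $|F|\ge m/2$. It satisfies (E1) because step (c) is not possible. It satisfies (E2) because step (b) is not possible and every component $P$ of the $\tau$-shadow has $|P|\le s_\tau$.

\medskip\noindent\emph{Property (E3).} Let $I=E_1\cap E_2$, and assume that $I$ is nonempty. Two different shadows together involve all three parts. So each variable of $V(I)$ is a vertex of one of the components that make up $E_1$ or $E_2$. These vertices have total degree at most $2|E_1|+2|E_2|$, and each has degree at least $d/4$. Hence $|V(I)|\le8(|E_1|+|E_2|)/d$. By \eqref{eq:max},
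\[
|I|\le d\,(|I|/m)^\gamma\,|V(I)|\le8(K')^{-\gamma}(|E_1|+|E_2|)=\frac\eta{12K}(|E_1|+|E_2|).\qedhere
\]
\end{proof}

\subsection{Bounding the Dimension}

Let $F,m,K,K'$ be as in Claim~\ref{clm:expand}, and fix a nonzero $\alpha\in\cH(F)$. Our aim is to show that no single value of $\alpha$ is large. For $e\in F$, define
\[
N(e)=\max\big(|\alpha(x_e)|,|\alpha(y_e)|,|\alpha(z_e)|\big)^8,\qquad\nu_{XY}(e)=\min\big(|\alpha(x_e)|,|\alpha(y_e)|\big)^8,
\]
and define $\nu_{YZ}$ and $\nu_{ZX}$ by rotation. Let $\cN=\sum_{e\in F}N(e)$.

Let $\mu_\tau(e)$ be the average of $N$ over the component of the $\tau$-shadow that contains $e$. Note that $\sum_e\mu_\tau(e)=\cN$. We use $T_\tau(e)=2K\mu_\tau(e)$ as a threshold. Let $T^*(e)$ be the median of the three thresholds at $e$, and let
\[
r(e)=\sum_\tau\big(\nu_\tau(e)-T_\tau(e)\big)_+ .
\]

The three values of $\alpha$ on $e$ sum to zero. So for each of them, one of the other two is at least half as large in absolute value. This gives
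\begin{equation}\label{eq:partner}
N(e)\le2^8\sum_\tau\nu_\tau(e)\qquad\text{and}\qquad|\alpha(z_e)|^8\le2^8\Big(\max\big(T_{YZ}(e),T_{ZX}(e)\big)+r(e)\Big).
\end{equation}

We first use (E2) to show that the excess $r$ is small.

\begin{claim}\label{clm:excess}
$\sum_{e\in F}r(e)\le6\eta\cN$.
\end{claim}

\begin{proof}
Fix a component $P$ of the $\tau$-shadow, and let $\mu$ be the value of $\mu_\tau$ on $P$. For $t>2K\mu$, let $S_t$ be the set of vertices $v$ of $P$ with $|\alpha(v)|^8>t$. Then $\vol(S_t)\le2|P|\mu/t\le|P|/K$. Also, $\ins(S_t)$ is the number of $e\in P$ with $\nu_\tau(e)>t$. By (E2),
\[
\sum_{e\in P}(\nu_\tau(e)-2K\mu)_+=\int_{2K\mu}^\infty\ins(S_t)\,dt\le\eta\int_0^\infty\vol(S_t)\,dt\le2\eta\sum_{e\in P}N(e),
\]
where $S_t$ is defined by the same rule for all $t>0$. Now sum over all components of the three shadows.
\end{proof}

Next we use (E1), together with the orthogonality of $\alpha$ to the vectors $\kappa_P$.

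\begin{claim}\label{clm:median}
$\cN\le\Lambda\big(\sum_{e\in F}\min(N(e),T^*(e))+\eta\cN\big)$.
\end{claim}

\begin{proof}
Let $P$ be a component of the $XY$-shadow, and let $\mu$ and $T=2K\mu$ be the values of $\mu_{XY}$ and $T_{XY}$ on $P$. If $\mu=0$, then $\nu_{XY}$ vanishes on $P$, so assume that $\mu>0$. Let $u=\alpha$ on the $X$-vertices of $P$, and $u=-\alpha$ on its $Y$-vertices. Since $\langle\alpha,\kappa_P\rangle=0$, the degree-weighted mean of $u$ is zero. Let $\hat u$ be $u$ truncated to the interval $[-T^{1/8},T^{1/8}]$.

We have $|\hat u-u|\le|u|^8/T^{7/8}$, and the degree-weighted mean of $|u|^8$ is at most $\mu$. So the degree-weighted mean $\theta$ of $\hat u$ satisfies
\[
|\theta|^8\le\mu^8/T^7=\mu/(2K)^7\le\eta\mu .
\]

For $e\in P$, the difference $|\hat u(x_e)-\hat u(y_e)|$ is at most $|u(x_e)-u(y_e)|=|\alpha(z_e)|$. It is also at most $2T^{1/8}$. Since $\min(T_{XY},\max(T_{YZ},T_{ZX}))\le T^*$, the second inequality in \eqref{eq:partner} gives
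\[
|\hat u(x_e)-\hat u(y_e)|^8\le2^8\big(\min(N(e),T^*(e))+r(e)\big).
\]
We now apply Lemma~\ref{lem:poincare} and the bound $|\hat u|^8\le2^7(|\hat u-\theta|^8+|\theta|^8)$. Summing over the vertices of $P$,
\[
\sum_v\deg(v)|\hat u(v)|^8\le2^{15}(16/\phi)^8\sum_{e\in P}\big(\min(N(e),T^*(e))+r(e)\big)+2^8\eta\sum_{e\in P}N(e).
\]
Finally, $\nu_{XY}(e)\le\min(\nu_{XY}(e),T)+r(e)\le|\hat u(x_e)|^8+r(e)$. Summing over all components and using Claim~\ref{clm:excess}, we obtain
\[
\sum_{e\in F}\nu_{XY}(e)\le7\cdot2^{15}(16/\phi)^8\Big(\sum_{e\in F}\min(N(e),T^*(e))+\eta\cN\Big).
\]
The same bound holds for the other two shadows. The first inequality in \eqref{eq:partner} completes the proof, because $3\cdot2^8\cdot7\cdot2^{15}\le2^{28}$.
\end{proof}

The median threshold is large only where two different shadows both have a large average. Property (E3) says that this is rare.

\begin{claim}\label{clm:flat}
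Every $v\in V(F)$ satisfies $\alpha(v)^2\le4\Lambda KK'm^{-3/4}\langle\alpha,\alpha\rangle$.
\end{claim}

\begin{proof}
Let $t_0=K'\cN/m$, and let $E_\tau(t)=\{e:\mu_\tau(e)>t\}$. This set is a union of components of the $\tau$-shadow, and $\int_0^\infty|E_\tau(t)|\,dt=\cN$. For $t\ge t_0$, its size is at most $\cN/t\le m/K'$. Moreover, $T^*(e)>2Kt$ exactly when $e$ lies in at least two of the three sets $E_\tau(t)$. By (E3),
\[
\sum_e\big(T^*(e)-2Kt_0\big)_+\le2K\sum_{\{\tau,\tau'\}}\int_{t_0}^\infty|E_\tau(t)\cap E_{\tau'}(t)|\,dt\le2K\cdot3\cdot\frac\eta{12K}\cdot2\cN=\eta\cN .
\]
We substitute this into Claim~\ref{clm:median} and use $2\Lambda\eta=1/2$. This gives
\[
\cN\le2\Lambda\sum_e\min(N(e),2Kt_0)\le2\Lambda\Big(\frac{2KK'\cN}m\Big)^{3/4}\sum_eN(e)^{1/4}.
\]
Now $\sum_eN(e)^{1/4}\le\langle\alpha,\alpha\rangle$ and $\alpha(v)^2\le\cN^{1/4}$. Dividing by $\cN^{3/4}$ proves the claim.
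\end{proof}

We can now finish both proofs.

\begin{proof}[Proof of Theorem~\ref{thm:special}]
Suppose that $d(E)\ge\psi(M)^4$, and take $F$ and $m$ from Claim~\ref{clm:expand}. Let $\alpha_1,\dots,\alpha_k$ be an orthonormal basis of $\cH(F)$. Applying Claim~\ref{clm:flat} at $v$ to the vector $\sum_s\alpha_s(v)\alpha_s$ shows that $\sum_s\alpha_s(v)^2\le4\Lambda KK'm^{-3/4}$. The degrees sum to at most $3m$, so
\[
k=\sum_v\deg(v)\sum_s\alpha_s(v)^2\le12\Lambda KK'm^{1/4}\le m^{3/8}.
\]
The set $F$ is special, so Claim~\ref{clm:square} gives $m/2\le m/8+m^{3/4}$. This is false for $m\ge\exp(128)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Claim~\ref{clm:special}, there is a special instance on at most $3n$ variables with $M$ constraints, where $\NRD(\BCK,n)-3n\le M\le n^3$. Either $M<16$, or Theorem~\ref{thm:special} gives $M\le3n\exp(4A\sqrt{\ln M\cdot\ln\ln M})$. Both cases give the stated bound.
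\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:poincare}}\label{app:poincare}

For a function $w$ on the vertices, write
\[
\|w\|^8=\sum_v\deg(v)|w(v)|^8\qquad\text{and}\qquad\|\nabla w\|^8=\sum_{\text{edges }vv'}|w(v)-w(v')|^8 .
\]
Choose $\theta$ so that each of the sets $\{u>\theta\}$ and $\{u<\theta\}$ has at most half of the volume. Let $w_1=(u-\theta)_+$ and $w_2=(\theta-u)_+$.

For $w\in\{w_1,w_2\}$, the conductance bound applies to every set $\{w^8>t\}$ with $t>0$. Integrating over $t$ and then using H\"older's inequality,
\[
\phi\|w\|^8\le\sum_{vv'}|w(v)^8-w(v')^8|\le8\sum_{vv'}|w(v)-w(v')|\max(w(v),w(v'))^7\le8\|\nabla w\|\,\|w\|^7 .
\]
Thus $\|w\|\le(8/\phi)\|\nabla w\|$.

On each edge, the absolute differences of $w_1$ and $w_2$ add up to the absolute difference of $u$. Hence
\[
\|u-\theta\|^8=\|w_1\|^8+\|w_2\|^8\le(8/\phi)^8\|\nabla u\|^8 .
\]
By Jensen's inequality, the constant function $\bar u-\theta$ has norm at most $\|u-\theta\|$. So $\|u-\bar u\|\le2\|u-\theta\|$, and the lemma follows.\qed

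\end{document}
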